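\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Cannon--Thurston fibres for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a group which is hyperbolic relative to a finite, possibly empty, collection of infinite {\em peripheral} subgroups, and let $\partial G$ be its Bowditch boundary. An infinite subgroup of $G$ is {\em parabolic} if it is conjugate into a peripheral subgroup. Suppose that $K<G$ is also relatively hyperbolic. A {\em Cannon--Thurston map} is a continuous map $\pi:\partial K\to\partial G$ such that
$$k_m\to x \hbox{ in } K\cup\partial K\quad\Longrightarrow\quad k_m\to\pi(x)\hbox{ in } G\cup\partial G .$$
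In this paper relatively hyperbolic groups are {\bf always finitely generated}.

The first examples were the sphere-filling curves of Cannon and Thurston \cite{CT}. For hyperbolic groups, Mitra constructed $\pi$ when $K$ is normal \cite{Mi1}, and when $K$ is a vertex group of a splitting whose edge groups are quasiconvex in the vertex groups \cite{Mi2}. Swarup asked whether such maps are finite-to-one (see \cite{Be}). This was established for certain extensions of free groups in \cite{KL} and \cite{DKT}. The question was recently answered by Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM}, whose results include the following.

\begin{theorem}
\label{known}
In each of these two situations there is a number $N$ such that $|\pi^{-1}(\xi)|\le N$ for all $\xi\in\partial G$.
\end{theorem}

The existence theorems have relative versions, due to Bowditch \cite{Bo2}, Pal \cite{Pa} and Mj--Pal \cite{MP} (see also \cite{KS}). The relatively hyperbolic version of the finiteness theorem is recorded as open at the end of \cite{BHLM}. Our purpose is to prove it. Parabolic points of $\partial G$ have to be excluded, since their preimages are infinite already for cusped fibred 3-manifolds; see \S\ref{S:parabolics}.

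Consider an action of $G$ on a connected simplicial graph with finitely many orbits of edges. Call it {\em admissible} if the vertex stabilizers $G_v$ carry relatively hyperbolic structures, permuted by conjugation, such that:
\begin{enumerate}
\item[(A1)] every parabolic subgroup of $G_v$ is parabolic in $G$;
\item[(A2)] for every edge $e=uv$, the group $G_e=G_u\cap G_v$ is relatively quasiconvex in $G_u$ and in $G_v$, and a subgroup of $G_e$ is parabolic in $G_u$ if and only if it is parabolic in $G_v$.
\end{enumerate}
We prove two theorems.

\begin{theorem}
\label{tree}
Let $K<G$ be relatively hyperbolic groups with a Cannon--Thurston map $\pi$, and let $G$ act admissibly on a tree $T$. Assume that $K$ preserves a subtree $T'$ such that, for each vertex $v$ of $T'$, the group $K\cap G_v$ is relatively quasiconvex in $G_v$, and those of its subgroups which are parabolic in $G_v$ are parabolic in $K$.

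Then there is $N$ such that $|\pi^{-1}(\xi)|\le N$ for every non-parabolic $\xi\in\partial G$.
\end{theorem}

\begin{theorem}
\label{comm}
Let $H\le K\le G$ be relatively hyperbolic groups with a Cannon--Thurston map $\pi:\partial K\to\partial G$. Assume that $H$ is non-elementary and commensurated by $G$, and that parabolic subgroups of $H$ are parabolic in $K$. Assume also that, for each $g\in G$, a subgroup of $H\cap gHg^{-1}$ is parabolic in $H$ if and only if it is parabolic in $gHg^{-1}$.

Then there is $N$ such that $|\pi^{-1}(\xi)|\le N$ for every non-parabolic $\xi\in\partial G$.
\end{theorem}

Here $H$ is {\em commensurated} if $H\cap gHg^{-1}$ has finite index in $H$ for all $g\in G$, and {\em non-elementary} if $\partial H$ has more than two points.

There is no restriction on the peripheral subgroups, and accidental parabolics are allowed. Theorem \ref{tree} covers fundamental groups of subgraphs of groups, and also subgroups which meet the vertex groups in infinite index. We work with groups rather than with general trees or bundles of metric spaces, and we prove no new existence theorem. Taking $T'$ to be a vertex, or $K=H$, gives the relative form of Theorem \ref{known}, which applies to the maps between boundaries of groups constructed in \cite{Pa} and \cite{MP}.

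\begin{corollary}
Let $K<G$ be relatively hyperbolic. Suppose that $K$ is either a vertex group of an admissible action on a tree, or a non-elementary normal subgroup whose parabolic subgroups are permuted by conjugation in $G$. Then a Cannon--Thurston map $\partial K\to\partial G$ is uniformly finite-to-one over the non-parabolic points.
\end{corollary}

The proofs use the ladders and retractions introduced by Mitra \cite{Mi1}, \cite{Mi2} and adapted to coned-off spaces in \cite{MP}. As in \cite{BHLM}, points of a fibre are compared by moving them into other vertex spaces. The difficulty is that the hyperbolic graphs involved have infinite valence, so that quasiconvexity of ladders does not by itself bound anything.

We associate a ladder to a pair of elements which, in the case of a tree, need not lie in one vertex space. We show that it is quasiconvex in a stronger sense: relative geodesics between its points stay close to it in the {\em word} metric (Proposition \ref{ladder}). It follows that the ladders associated to $n$ points of one fibre all meet a single word ball of bounded radius. Although a vertex of a relative Cayley graph may have infinitely many neighbours, they form a bounded number of cliques, and a colouring argument then bounds $n$. In particular, the case of a subtree requires no description of the points that $\pi$ identifies.

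\section{Relative Cayley Graphs and Vertex Spaces}

We collect here the facts about relatively hyperbolic groups that will be used; general references are \cite{Bo1}, \cite{Hr} and \cite{Os}.

\subsection{}\label{S:basic}

Fix a finite symmetric generating set $S$ of $G$, with word metric $d$. Let $\widehat G$ be the Cayley graph with respect to the union of $S$ and the peripheral subgroups, with metric $\hat d\le d$. This graph is hyperbolic, and Osin proved the following sharper statement \cite[Theorem 3.26]{Os}.

\begin{theorem}
\label{osin}
There is an integer $\nu$ such that, in any geodesic triangle of $\widehat G$, each vertex of one side is within $d$-distance $\nu$ of a vertex of one of the other two sides.
\end{theorem}

The same then holds for quadrilaterals, with constant $2\nu$.

The non-parabolic points of $\partial G$ are identified with the Gromov boundary $\partial\widehat G$. A sequence in $G$ converges to such a point in $G\cup\partial G$ if and only if it does so in $\widehat G\cup\partial\widehat G$ (see \cite[\S\S8--9]{Bo1}).

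Suppose that $\pi:\partial K\to\partial G$ is a Cannon--Thurston map. The limit set in $\partial G$ of a parabolic subgroup of $K$ is then a single point, so that subgroup is parabolic in $G$. Thus $\pi$ takes parabolic points to parabolic points, and the inclusion $\widehat K\to\widehat G$ is Lipschitz on vertices.

\subsection{}

A pair $g,h\in G$ is a {\em $C$-step} if $g^{-1}h\in uPw$, where $u$ and $w$ have word length at most $C$ and $P$ is a peripheral subgroup or the trivial group. The ends of an edge of $\widehat G$ form a $1$-step. The next lemma is a variant of \cite[Proposition 3.15]{Os} and of a lemma of Karlsson \cite{Ka}.

\begin{lemma}
\label{path}
For every $C$ there is $R$ with the following property. Let $\sigma_0,\ldots,\sigma_n\in G$ be such that consecutive terms form $C$-steps and
$$|s-t|\le C\,d(\sigma_s,\sigma_t)+C\quad\hbox{for all } s,t.$$
Then every vertex $p$ of a geodesic of $\widehat G$ from $\sigma_0$ to $\sigma_n$ satisfies $d(p,\sigma_t)\le R$ for some $t$.
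\end{lemma}

\noindent{\bf Proof:}~A $C$-step can be filled in by a path of at most $2C+1$ edges, each vertex of which is within $d$-distance $C$ of one of the two ends. After increasing $C$, we may therefore assume that consecutive terms are equal or adjacent in $\widehat G$. Choose $t_0$ minimizing $d(p,\sigma_{t_0})$. Then $d(\sigma_t,\sigma_{t_0})\le2d(p,\sigma_t)$, and so
\begin{equation}\label{linear}
|t-t_0|\le 2C\,d(p,\sigma_t)+C\quad\hbox{for all }t.
\end{equation}

We subdivide $[0,n]$ by a succession of cuts. First cut at $t_0$. From each of the two parts, cut off in turn blocks of lengths $1,2,4,\ldots$, starting at $t_0$; the last block may be shorter. Then bisect each block repeatedly. A unit interval in the block numbered $j\ge0$ is reached after at most $2j+2$ nested cuts, and its endpoints $t$ satisfy $|t-t_0|\ge2^j-1$.

Join the ends of each subpath that occurs by a geodesic, so that each cut determines a geodesic triangle. Starting at $p$ and applying Theorem \ref{osin} at successive cuts, we arrive at an endpoint of a unit interval. Hence for some $t$,
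$$d(p,\sigma_t)\le\nu\bigl(2\log_2(|t-t_0|+1)+2\bigr).$$
Together with (\ref{linear}), this bounds $d(p,\sigma_t)$.\qed

\begin{lemma}
\label{steps}
Let $A$ be a subgroup of each of two relatively hyperbolic groups $G_1$ and $G_2$. Assume that subgroups of $A$ which are parabolic in $G_1$ are parabolic in $G_2$. For every $C$ there is $C'$ such that any $C$-step of $G_1$ consisting of two points of $A$ is a $C'$-step of $G_2$.
\end{lemma}

\noindent{\bf Proof:}~There are finitely many sets $A\cap uPw$ to consider. If such a set contains an element $a$, it equals $(A\cap uPu^{-1})a$. The group $A\cap uPu^{-1}$ is finite or lies in a conjugate of a peripheral subgroup of $G_2$.\qed

\subsection{}\label{S:qc}

A subgroup $A<G$ is {\em relatively quasiconvex} if, for some $\kappa$, all vertices of geodesics of $\widehat G$ with endpoints in $A$ lie within $d$-distance $\kappa$ of $A$. This does not depend on $S$. By Theorem \ref{osin}, the property is shared by any set at finite Hausdorff $d$-distance from $A$.

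\begin{lemma}
\label{projection}
Let $A$ and $A'$ be relatively quasiconvex in $G$. If $a\in A$, and $b$ is a point of $A'$ nearest to $a$ in $\widehat G$, then $\hat d(b,A\cap A')$ is bounded independently of $a$.
\end{lemma}

\noindent{\bf Proof:}~Let the integer $\kappa$ serve for both subgroups. We may assume that $\hat d(1,b)>\kappa+2\nu$. Let $z$ be the vertex of $[1,b]$ at distance $\kappa+2\nu+1$ from $b$. A vertex of $[a,b]$ within $\nu$ of $z$ would be within $\kappa+\nu$ of $A'$, hence within $\kappa+\nu$ of $b$, which is impossible. By Theorem \ref{osin}, $z$ is within $d$-distance $\nu$ of a vertex of $[1,a]$. Thus $z\in Au\cap A'w$ for some $u,w$ of word length at most $\kappa+\nu$. There are finitely many such intersections, and each is empty or a right coset of $A\cap A'$.\qed

\medskip

We also need two standard facts about a quasiconvex subset $E$ of a hyperbolic graph. Let $I$ be a geodesic from $x$ to $y$, and let $P$ and $r$ be nearest point projections to $E$ and $I$. Write $m(\cdot,\cdot,\cdot)$ for a centre of a geodesic triangle.
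\begin{enumerate}
\item[(H1)] The diameter of $r(E)$ exceeds the distance from $Px$ to $Py$ by at most a constant.
\item[(H2)] If $Px$ and $Py$ are sufficiently far apart, then $r(z)$ is a bounded distance from $m(Px,Py,z)$ for all $z\in E$.
\end{enumerate}
Both are clear for a subtree of a tree, and follow in general by tree approximation. The constants depend only on those of hyperbolicity and quasiconvexity.

\subsection{}\label{S:spaces}

We now put Theorems \ref{tree} and \ref{comm} in a common setting, and refer to them as the {\em tree case} and the {\em commensurated case}. Arrange that $S$ contains a symmetric generating set $S_K$ of $K$. We define a $G$-graph $B$ with a base vertex $v_0$, a connected $K$-invariant subgraph $B'$, and a finite connected subgraph $B_0$.

In the tree case, $B=T$ and $v_0$ is a vertex of $T'$. Let $B'$ be the subtree spanned by $Kv_0$; it has finitely many $K$-orbits of edges. Let $B_0$ be a finite subtree containing $v_0$ and $Sv_0$, an edge from each $G$-orbit in $B$, and an edge from each $K$-orbit in $B'$.

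In the commensurated case, $B$ has vertex set $G/H$, distinct vertices $gH$ and $gsH$ are adjacent for $s\in S$, and $v_0=H$. Edge stabilizers have finite index in vertex stabilizers. The action is admissible by the hypotheses and \S\ref{S:basic}. Let $B'$ be the full subgraph on $Kv_0$, and let $B_0$ consist of $v_0$ and the edges joining it to $Sv_0$.

In both cases $B_0\cap B'$ is connected and contains $v_0$ and $S_Kv_0$. For a vertex $v$ and an edge $e=uv$ of $B$, put
$$Z_v=\{g\in G: v\in gB_0\},\qquad Z_e=\{g\in G: e\subset gB_0\}\subset Z_u\cap Z_v.$$
These are non-empty finite unions of right cosets of $G_v$ and $G_e$ respectively. Each element of $G$ lies in a bounded number of them. If $v\in B'$, then $K\cap Z_v$ is a non-empty finite union of right cosets of $K\cap G_v$. In the tree case the corresponding statement holds for edges of $B'$.

We make $Z_v$ into a graph $\widehat Z_v$, with metric $d_v$. Choose from each orbit one vertex $v\in B_0$, so that $G_v\subset Z_v$. Start with $\widehat G_v$. For each further coset $G_vf\subset Z_v$, with $f$ fixed, join $hf$ to $h$ by an edge for every $h\in G_v$. Then translate by $G$. Let $P_{e,v}:Z_v\to Z_e$ be a nearest point projection for $d_v$.

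From now on {\em bounded} means bounded by a constant depending only on these data. A {\em step} is a $C$-step with $C$ bounded. Points are {\em word-close} if their $d$-distance is bounded. Since word balls are finite and there are finitely many orbits, it makes no difference whether this is measured in $G$, in $K$ or in a vertex group. Word-close points of $Z_v$ are at bounded $d_v$-distance.

The following properties come from the definitions, Lemma \ref{steps} and \S\ref{S:qc}.
\begin{enumerate}
\item[(Z1)] The graphs $\widehat Z_v$ are uniformly hyperbolic, and Theorem \ref{osin} and Lemma \ref{path} hold in them. The ends of an edge of $\widehat Z_v$ form a step of $G$.
\item[(Z2)] Let $e=uv$. The vertices of a geodesic of $\widehat Z_u$ with endpoints in $Z_e$ are word-close to $Z_e$. A step of $\widehat Z_u$ lying in $Z_e$ is a step of $\widehat Z_v$. Hence $d_u$ and $d_v$ are uniformly bi-Lipschitz on $Z_e$.
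\item[(Z3)] Let $v\in B'$. If the endpoints of a geodesic of $\widehat Z_v$ are word-close to $K$, then all its vertices are word-close to $K\cap Z_v$. A step of $\widehat Z_v$ lying in $K$ is a step of $K$.
\item[(Z4)] There is $M$ such that the neighbours of each vertex of each $\widehat Z_v$ can be partitioned into at most $M$ cliques. We fix such partitions.
\end{enumerate}
For (Z3), note that each set $Kf\cap Z_v$ is a finite union of right cosets of $K\cap G_v$. Thus a point of $Z_v$ which is word-close to $K$ is word-close to $K\cap Z_v$. For (Z4), each peripheral coset through a vertex gives one clique, and there are finitely many other neighbours.

\section{Proof of Theorems \ref{tree} and \ref{comm}}

We first construct ladders and prove their quasiconvexity. The two theorems then differ only in how degenerate parts of a ladder are handled.

\subsection{Ladders.}

Let $\mathcal K$ denote $K$ in the tree case, and $H$ in the commensurated case.

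\begin{lemma}
\label{threads}
To each $k\in\mathcal K$ one can assign points $k_v\in Z_v$, for $v\in B$, such that $k_{kv_0}=k$ and the following hold.
\begin{enumerate}
\item For each edge $e=uv$, the $d_u$-distance from $P_{e,u}(k_u)$ to $P_{e,v}(k_v)$ is bounded.
\item If $v\in B'$, then $k_v$ is word-close to $K$.
\item In the tree case, if $e$ is the first edge on the path from $v$ to $kv_0$, then $k_v\in Z_e$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}~In the tree case we work outwards from $kv_0\in B'$, keeping $k_v\in K$ as long as $v\in B'$. Suppose that $k_u$ is defined and that $e=uv$ leads away from $kv_0$. If $e\not\subset B'$, set $k_v=P_{e,u}(k_u)$. If $e\subset B'$, apply Lemma \ref{projection} to the subgroups $K\cap G_u$ and $G_e$ of $G_u$. It shows that $P_{e,u}(k_u)$ is a bounded $d_u$-distance from a point of $K\cap Z_e$, and we call this point $k_v$. The bound is uniform because $B'$ has finitely many $K$-orbits of edges. Since $P_{e,v}(k_v)=k_v$, all three properties hold.

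In the commensurated case we use Mosher's construction of sections \cite{Mo}. For $e=uv$, every point of $Z_u$ or $Z_v$ is word-close to $Z_e$. By (Z2), the identity of $Z_e$ extends to a uniform quasi-isometry $\widehat Z_u\to\widehat Z_v$ which moves points a bounded $d$-distance. The composition of these maps around a loop of $B$ is at finite distance from the identity. They therefore identify all the boundaries $\partial\widehat Z_v$ consistently.

Fix three distinct points of $\partial\widehat Z_{v_0}$, and let $k_v$ be a centre in $\widehat Z_v$ of their translates by $k$. We may take $k_{v_0}=k$. Uniform quasi-isometries coarsely preserve centres, which gives (1). If $v\in B'$ then $G_v<K$, which gives (2).\qed

\medskip

Fix $k,l\in\mathcal K$. For each vertex $v$ choose a geodesic $I_v$ of $\widehat Z_v$ from $k_v$ to $l_v$, and a nearest point projection $r_v$ from $Z_v$ to the vertices of $I_v$. Call an edge $e$ {\em long} if
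$$d_v\bigl(P_{e,v}(k_v),P_{e,v}(l_v)\bigr)>D$$
at both of its ends $v$, and {\em short} otherwise. The constant $D$ is supplied by the next lemma.

\begin{lemma}
\label{crossing}
There is $D$, independent of $k$ and $l$, for which the following holds. If $e=uv$ is long and $z\in Z_e$, then there are word-close vertices $q_u\in I_u$ and $q_v\in I_v$ such that $d_u(q_u,r_uz)$ and $d_v(q_v,r_vz)$ are bounded.
\end{lemma}

\noindent{\bf Proof:}~Let $a,b\in Z_e$, and join them by geodesics $J_u$ in $\widehat Z_u$ and $J_v$ in $\widehat Z_v$. Move the vertices of $J_v$ to word-close points of $Z_e$. By (Z2), the resulting sequence satisfies the hypotheses of Lemma \ref{path} in $\widehat Z_u$. Hence each vertex of $J_u$ is word-close both to $Z_e$ and to a vertex of $J_v$. Applying this to the three sides of a triangle, we find a point $c\in Z_e$ at bounded $d_u$-distance from the centre $m_u(a,b,z)$ and at bounded $d_v$-distance from the centre $m_v(a,b,z)$.

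Now take $a=P_{e,u}(k_u)$ and $b=P_{e,u}(l_u)$. For $D$ large, (H2) and Lemma \ref{threads}(1) show that $d_u(c,r_uz)$ and $d_v(c,r_vz)$ are bounded.

Apply Theorem \ref{osin} to the quadrilateral $k_u,a,b,l_u$. A vertex of $[k_u,a]$ at bounded distance from $Z_e$ is at bounded distance from $a$, and similarly for $[l_u,b]$. So there is a constant $D_1$ such that every vertex of $J_u$ more than $D_1$ from its ends is word-close to a vertex of $I_u$. By Lemma \ref{threads}(1), $a$ and $b$ are within bounded distance of the projections of $k_v$ and $l_v$. Thus we may suppose that the same holds for $J_v$ and $I_v$.

By (Z2) we can choose $D_2\ge D_1$ so that, if a vertex of $J_u$ is more than $D_2$ from the ends, the word-close vertex of $J_v$ found above is more than $D_1$ from the ends. Take $D>2D_2+2$. Then $J_u$ has a vertex $w$ which is more than $D_2$ from its ends and at bounded $d_u$-distance from $c$. It is word-close to a vertex $q_u\in I_u$, to a vertex $q_v\in I_v$, and to a point $y\in Z_e$. Since $d_u(y,c)$ is bounded, so is $d_v(y,c)$, and the lemma follows.\qed

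\medskip

If $e=uv$ is short, the projections of $k_u,l_u,k_v,l_v$ to $Z_e$ are all a bounded distance apart. By (H1),
\begin{equation}\label{short}
r_u(Z_e)\hbox{ and }r_v(Z_e)\hbox{ have bounded diameter in }I_u\hbox{ and }I_v.
\end{equation}

In the commensurated case let $W=B$. In the tree case let $W$ be the largest subtree which contains the path $[kv_0,lv_0]$ and whose other edges are all long. The geodesics $I_v$ with $v\in W$ are called {\em rungs}.

Let $e=uv$ be a short edge of $W$. Each of $I_u$ and $I_v$ has an endpoint word-close to $Z_e$. In the tree case this follows from Lemma \ref{threads}(3), since $e\subset[kv_0,lv_0]$; in the commensurated case it is automatic. Choose two points of $Z_e$ word-close to these two endpoints, and join them by a geodesic of $\widehat Z_u$, the {\em connector} of $e$. A connector has bounded length, and its vertices are word-close to $Z_e$.

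The {\em ladder} $L(k,l)\subset G$ is the set of vertices of all rungs and connectors. It contains $k$ and $l$.

\begin{proposition}
\label{ladder}
There is $R$ such that, for all $k,l\in\mathcal K$, the following lie within $d$-distance $R$ of $L(k,l)$:
\begin{enumerate}
\item every vertex of a geodesic of $\widehat G$ with endpoints in $L(k,l)$;
\item every vertex of a geodesic of $\widehat K$ from $k$ to $l$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:}~We prove the two parts together. Let $(F,B_F)$ be $(G,B)$ or $(K,B')$, and let $d_F$ be the word metric of $F$. Let $L_F$ be the set of vertices of the rungs and connectors belonging to $W\cap B_F$. Declare two points of $L_F$ adjacent if they are consecutive on one of these paths, or are at $d$-distance at most $C_1$. Here $C_1$ exceeds the word-closeness constants in Lemma \ref{crossing} and in the definition of a connector. Let $\ell$ be the resulting path metric on $L_F$.

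Each $x\in L_F$ lies on a rung or connector in some $\widehat Z_v$ with $v\in W\cap B_F$. It is word-close to a point $x'\in F\cap Z_v$. For $F=G$ take $x'=x$; for $F=K$ use Lemma \ref{threads}(2) and (Z3). By (Z1) and (Z3), adjacent points $x,y$ give a step $x',y'$ of $F$.

\medskip
\noindent{\bf Claim:}~{\em There is a bounded $C$ with $\ell(x,y)\le C\,d_F(x',y')+C$ for all $x,y\in L_F$.}

\medskip
\noindent{\bf Proof of Claim:}~For $v\in B_F$ we define a map $\rho_v:Z_v\to L_F$. If $v\in W$, put $\rho_v=r_v$. Otherwise we are in the tree case. Let $e$ be the edge by which the path from $W$ to $v$ leaves $W$, and let $u$ be its end in $W$. Then $u$ lies on $[kv_0,v]\subset B_F$. Let $\rho_v$ be constant, with value a point of $r_u(Z_e)$ depending only on $e$.

Since rungs are geodesics, each $\rho_v$ is coarsely Lipschitz from $d_v$ to $\ell$, with bounded constants. Next, if $e=uv$ is an edge of $B_F$ and $z\in Z_e$, then $\ell(\rho_uz,\rho_vz)$ is bounded. There are four possibilities.
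\begin{itemize}
\item If $e$ is a long edge of $W$, use Lemma \ref{crossing}.
\item If $e$ is a short edge of $W$, then by (\ref{short}) the points $r_uz$ and $r_vz$ are a bounded distance along their rungs from the endpoints used to define the connector. Pass along the connector.
\item If exactly one end of $e$ is in $W$, then $e$ is short, and (\ref{short}) applies.
\item If neither end is in $W$, the two values are equal.
\end{itemize}

For $z\in F$, the vertices $v\in B_F$ with $z\in Z_v$ are those of the connected finite graph $z(B_0\cap B_F)$, and $z\in Z_e$ for each edge $e$ of that graph. Hence all the points $\rho_v(z)$ are at bounded $\ell$-distance from
$$\rho(z)=\rho_{zv_0}(z).$$
If $s$ is a generator of $F$, then $z$ and $zs$ are word-close points of $Z_{zv_0}$, so $\ell(\rho(z),\rho(zs))$ is bounded. Thus $\rho$ is Lipschitz from $d_F$ to $\ell$.

Finally, let $x\in L_F$, with $v$ and $x'$ as above. Either $x\in I_v$, or $x$ lies on a connector and is at bounded distance from an endpoint of $I_v$ in both $d_v$ and $\ell$. In either case $\ell(x,r_vx')$ is bounded, and hence so is $\ell(x,\rho(x'))$. The claim follows.\qed

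\medskip

Now join the two given endpoints by an $\ell$-geodesic $x_0,\ldots,x_n$. By the claim, the sequence $x_0,x_1',\ldots,x_{n-1}',x_n$ satisfies the hypotheses of Lemma \ref{path} in $F$, with a bounded constant. That lemma proves the proposition.\qed

\begin{lemma}
\label{common}
Let $x_1,\ldots,x_n$ be distinct points of $\pi^{-1}(\xi)$, where $\xi$ is not parabolic, and let $k_i^m\in\mathcal K$ converge to $x_i$ as $m\to\infty$. There is $p\in G$ such that, for all large $m$ and all $i<j$, the ladder $L(k_i^m,k_j^m)$ contains a point within $d$-distance $R+2\nu$ of $p$.
\end{lemma}

\noindent{\bf Proof:}~By \S\ref{S:basic}, the $x_i$ are not parabolic, and so are distinct points of $\partial\widehat K$. Hence for $i<j$ the geodesics of $\widehat K$ from $k_i^m$ to $k_j^m$ meet a fixed ball of $\widehat K$. By Proposition \ref{ladder}(2), there are an integer $A$, independent of $m$, and points
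$$o_{ij}^m\in L(k_i^m,k_j^m)\quad\hbox{with}\quad \hat d(1,o_{ij}^m)\le A.$$

All $n$ sequences converge to $\xi\in\partial\widehat G$. So we can fix $w\in G$ such that the Gromov products in $\widehat G$ satisfy $(w\,|\,k_i^m)_1>A+4\nu+1$ for all $i$ and all large $m$. Let $p$ be the vertex of a geodesic $[1,w]$ with $\hat d(1,p)=A+2\nu+1$.

In the quadrilateral $1,w,k_i^m,o_{ij}^m$, the sides $[o_{ij}^m,1]$ and $[w,k_i^m]$ are at $\hat d$-distance more than $2\nu$ from $p$. By Theorem \ref{osin}, $p$ is within $d$-distance $2\nu$ of a vertex of $[o_{ij}^m,k_i^m]$. Both endpoints of this side lie in the ladder, so Proposition \ref{ladder}(1) applies.\qed

\medskip

The point $p$ depends on the $x_i$, but the radius $R+2\nu$ does not.

\subsection{The tree case.}\label{S:treecase}

\noindent{\bf Proof of Theorem \ref{tree}:}~Let $x_1,\ldots,x_n$ be distinct points over a non-parabolic point. Choose sequences in $K$ converging to them, and take $p$ from Lemma \ref{common}. Fix a large $m$ for which the elements $k_i=k_i^m$ are distinct. For each $i<j$ choose $q\in L(k_i,k_j)$ with $d(p,q)\le R+2\nu$, and a rung or connector containing it. We colour the pair $(i,j)$ as follows.
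\begin{enumerate}
\item[(a)] If $q$ is a vertex of the rung $I_v$ other than the first, the colour is $(v,q,\alpha)$, where $\alpha$ is the clique of (Z4) containing the predecessor of $q$ on $I_v$.
\item[(b)] If $q$ is the first vertex of a rung $I_v$ of positive length, the colour is $(v,q,*)$.
\item[(c)] If $q$ lies on a connector or on a rung of length zero, the colour is an edge $e$ of $[k_iv_0,k_jv_0]$ such that $q$ is word-close to $Z_e$, oriented from $k_iv_0$ to $k_jv_0$.
\end{enumerate}

We must check that the edge in (c) exists. For a connector this is part of the construction. Suppose that $I_v$ has length zero. No edge at $v$ is then long, so $v$ lies on $[k_iv_0,k_jv_0]$. This path is not a single vertex, since otherwise $I_v$ would join the distinct points $k_i$ and $k_j$. By Lemma \ref{threads}(3), $q\in Z_e$ for an edge $e$ of the path.

Word balls are finite, and each element of $G$ lies in a bounded number of the sets $Z_v$ and $Z_e$. The number of possible colours is therefore at most a constant $c$, independent of $p$ and $n$.

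\medskip
\noindent{\bf Claim:}~{\em If $i<j<h$, the pairs $(i,j)$ and $(j,h)$ have different colours.}

\medskip
\noindent{\bf Proof of Claim:}~Suppose that both have colour $(v,q,\alpha)$, and write $a=(k_i)_v$ and $b=(k_j)_v$. The first pair gives a geodesic from $q$ to $a$ whose second vertex is in $\alpha$. The second pair gives a geodesic from $q$ to $b$ whose second vertex is in $\alpha$. Since $\alpha$ is a clique,
$$d_v(a,b)\le d_v(a,q)+d_v(q,b)-1.$$
This is impossible, because $q$ lies on a geodesic from $a$ to $b$.

If both have colour $(v,q,*)$, then $(k_i)_v=q=(k_j)_v$. The rung chosen for $(i,j)$ then has length zero, contrary to (b).

If both are coloured by the same oriented edge, then $k_jv_0$ lies on both sides of that edge.\qed

\medskip

We finish with the standard argument for colourings of shift graphs. Let $\mathcal C_j$ be the set of colours of the pairs $(i,j)$ with $i<j$. If $j<h$, the colour of $(j,h)$ belongs to $\mathcal C_h$ but, by the claim, not to $\mathcal C_j$. The sets $\mathcal C_1,\ldots,\mathcal C_n$ are thus distinct, and $n\le2^c$.\qed

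\subsection{The commensurated case.}

\noindent{\bf Proof of Theorem \ref{comm}:}~We may assume that $K$ is non-elementary, so that it acts minimally on $\partial K$. The limit set of $H$ in $\partial K$ is closed and non-empty. It is $K$-invariant since $H$ is commensurated, and so it is all of $\partial K$. Given distinct points $x_1,\ldots,x_n$ over a non-parabolic point, we can therefore choose $k_i^m\in H$ converging to $x_i$. Take $p$ from Lemma \ref{common}.

Let $i<j$. The distance from $k_i^m$ to $k_j^m$ tends to infinity in $\widehat K$. Since $\widehat H\to\widehat K$ is Lipschitz, it also does so in $\widehat Z_{v_0}$. Applying Lemma \ref{threads}(1) and (Z2) along a path from $v_0$ to $v$, we get
$$d_v\bigl((k_i^m)_v,(k_j^m)_v\bigr)\longrightarrow\infty$$
for each fixed vertex $v$.

Only finitely many of the sets $Z_v$ meet the word ball of radius $R+2\nu$ about $p$, and $p$ does not depend on $m$. So for large $m$, the rungs at all these vertices have positive length, and all edges at these vertices are long. In particular no connector meets the ball. Every pair $(i,j)$ therefore receives a colour of type (a) or (b) as in \S\ref{S:treecase}. The argument given there for these two types does not use that $B$ is a tree, and it yields $n\le2^c$.\qed

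\section{Parabolic Points}\label{S:parabolics}

We close with the well-known example (see \cite{Bo2}) which shows that neither theorem extends to parabolic points.

\begin{proposition}
Let $G$ be the fundamental group of a cusped orientable finite volume hyperbolic 3-manifold that fibres over the circle, and let $K$ be the fibre group, each taken relative to its cusp subgroups. Then every parabolic point of $\partial G$ has infinite preimage under the Cannon--Thurston map.
\end{proposition}

\noindent{\bf Proof:}~The map $\pi:S^1\to S^2$ exists by \cite{Bo2}. The group $G$ acts on $\partial K=S^1$ through its action on $K$ by conjugation, and the defining property of $\pi$ makes it $G$-equivariant. Every parabolic point of $G$ has the form $\pi(y)$, where $y$ is fixed by a parabolic element $g\in K$.

A prong of the stable foliation of the monodromy at the corresponding puncture lifts to a ray from $y$ to another point $x\in S^1$. Some positive power of the monodromy preserves this prong, so there is $t\in G\setminus K$ fixing both $x$ and $y$. As $t$ is non-trivial and fixes the cusp $\pi(y)$, it is parabolic and has no other fixed point in $S^2$. Hence $\pi(x)=\pi(y)$. The points $g^nx$ are distinct, and they all map to $\pi(y)$.\qed

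\medskip

The pair $K<G$ satisfies the hypotheses of both Theorem \ref{tree}, with $T$ a line, and Theorem \ref{comm}.

\end{document}
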